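\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Nudging and uniqueness in law for the stochastic wave equation]{A nudging scheme for the stochastic wave equation and uniqueness in law for H\"older noise coefficients of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply a form of nudging to the question of uniqueness for the one-dimensional wave equation driven by multiplicative space-time white noise. We prove uniqueness in law whenever the noise coefficient is nondegenerate and H\"older continuous of any positive order. The previous theory required an order larger than $3/4$. Our result allows for systems, measurable drifts and logarithmic moduli of continuity, and it holds on the line, on the circle, and on an interval with Dirichlet or Neumann conditions. The feedback term is held constant between consecutive hyperbolas, and it synchronizes two solutions outside a thin neighborhood of the characteristics. We also obtain an error estimate for the statistics of a scheme whose noise coefficient is computed from discrete and inexact observations.
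\end{abstract}

\maketitle

\section{Introduction}

A stochastic differential equation is a usable model only if it determines the law of its solutions. In finite dimensions, a nondegenerate noise ensures this far beyond the Lipschitz class, by the theory of Stroock and Varadhan \cite{SV}. For partial differential equations whose noise coefficient depends on the local value of the solution, the corresponding question is much harder.

Most of the work on this question concerns the heat equation with space-time white noise. Mytnik and Perkins \cite{MP} proved pathwise uniqueness for H\"older exponents $\alpha>3/4$, and the endpoint was recently reached in \cite{LXY}. Below $3/4$, uniqueness in law may fail if the coefficient vanishes \cite{MMP}. For nondegenerate coefficients, Han proved uniqueness in law for $\alpha>3/4$ in \cite{H1}, for $\alpha>2/3$ in \cite{H3}, and finally for every $\alpha>0$ in \cite{H4}.

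Here we consider the stochastic wave equation
\begin{equation}\label{swe}
\frac{\partial^2u}{\partial t^2}-\frac{\partial^2u}{\partial x^2}=b(t,x,u)+\sigma(t,x,u)\dot W,
\end{equation}
where $u$ takes values in $\R^m$, $\sigma$ is an $m\times m$ matrix and $\dot W$ is an $\R^m$-valued space-time white noise. For Lipschitz coefficients, the theory of \eqref{swe} is classical \cite{CN,W}. The closest earlier work is that of Han \cite{H2}, who proved uniqueness in law on an interval with Dirichlet conditions, for a uniformly nondegenerate $\sigma$ which is H\"older continuous in $u$ of order $\alpha>3/4$. To our knowledge, the whole range $0<\alpha\le3/4$ has remained open. One obstacle is that the wave equation does not smooth. An impulse produces jumps which travel along the characteristics forever, and which no square integrable force can remove.

The purpose of this work is to prove uniqueness in law for every $\alpha>0$. In our main result (Theorem \ref{thmMain}), the drift $b$ is locally bounded and measurable, and the matrix $a=\sigma\sigma^T$ is locally bounded and locally uniformly positive. Moreover, $a$ is assumed to have, locally in $u$, a modulus of continuity $\omega$ with
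\begin{equation}\label{dini}
\int_0^1\omega(r)\,|\log r|^3\,\frac{\rd r}{r}<\infty .
\end{equation}
This includes $\omega(r)=r^\alpha$ for all $\alpha\in(0,1]$, and also $\omega(r)\sim|\log r|^{-\gamma}$ for $\gamma>4$. No regularity in $(t,x)$ is required.

We use the general idea of nudging, which appears in the discrete data assimilation algorithm of Foias, Mondaini and Titi \cite{FMT}, which builds on \cite{AOT}. There, the discrepancy between two solutions is sampled, multiplied by a relaxation parameter $\beta$, and fed back into the equation as a force which is held constant over a time interval of length $\kappa$. The solutions synchronize, and statistical information passes from one to the other. Our force resembles this one, with a different notion of time. After an impulse of size $\lambda$ at the origin, we apply the force
\begin{equation}\label{introFeedback}
-\beta\lambda\,(\chi_0-\chi_1),\qquad \beta\kappa=1/\log2,
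\end{equation}
where $\chi_n$ is the characteristic function of the part of the forward light cone in which $n\kappa\le t^2-x^2<(n+1)\kappa$. This cancels the response to the impulse exactly in the region $t^2-x^2\ge2\kappa$.

The reason why every exponent is reached can be seen by ignoring logarithms. The force \eqref{introFeedback} has $L^2$ norm $|\lambda|\kappa^{-1/2}$, so the noise can absorb it when $\kappa\approx\lambda^2$. The set where synchronization fails then has area $\lambda^2$, and on this set the two noise coefficients differ by $|\lambda|^\alpha$. The statistics should therefore be a smooth function of $\lambda$, up to an error of order $|\lambda|^{2+\alpha}$. This is the accuracy needed to bound their second derivative in $\lambda$, and such a bound implies uniqueness. In contrast, a force spread over a square of side $|\lambda|$ would leave an unsynchronized set of area $|\lambda|$.

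Several ingredients come from elsewhere. Removing a feedback term by Girsanov's theorem is a standard device in ergodic theory (see \cite{GMR} and references therein). It was applied to uniqueness in law by Kulik and Scheutzow \cite{KS}, and then in \cite{H1,H2}. Deducing uniqueness from second derivative bounds is the classical route of \cite{SV}, followed in infinite dimensions in \cite{ABGP,Z}, and we implement it by Lindeberg's replacement method. Passing from approximation by smooth functions to regularity goes back to Bernstein; see \cite{BC} for a probabilistic version. The regions in \eqref{introFeedback} are relatives of the hyperbolic crosses of approximation theory \cite{DTU}.

Our argument is also quantitative. In Theorem \ref{thmResidual} we bound the error in the characteristic function of an approximate solution by the $L^1$ norm of the error in its noise covariance. As an application, in Theorem \ref{thmStat} we estimate the statistics of a scheme driven by discrete observations. We do not address pathwise uniqueness, nor coefficients which are merely continuous.

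The plan of the paper is the following. Section \ref{secSetting} contains the mathematical setting. In section \ref{secNudging} we study the feedback term. Section \ref{secUniq} has two parts: we first obtain uniform estimates for smooth coefficients, and then treat general coefficients. Section \ref{secStat} deals with discrete observations. The Appendix contains the proofs of two auxiliary statements.

\section{Mathematical setting of the stochastic wave equation}\label{secSetting}

We use the stochastic integral of Walsh \cite{W}. The spatial domain $D$ is either $\R$ or $[0,\ell]$. In the latter case we impose periodic, Dirichlet or Neumann boundary conditions. Points of space-time are denoted by $z=(t,x)$ and $y=(s,x')$.

Let $\Gamma(t,x)=\frac12\one_{\{|x|<t\}}$. Given a function $\varphi$ on $\R^2$ which is even in $x$ and vanishes outside the cone $\{|x|<t\}$, we set
\begin{equation}\label{images}
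\varphi_y(z)=\begin{cases}
\varphi(t-s,x-x'),\\[2pt]
\sum_{n\in\mathbb Z}\varphi(t-s,x-x'-n\ell),\\[2pt]
\sum_{n\in\mathbb Z}\big[\varphi(t-s,x-x'-2n\ell)\mp\varphi(t-s,x+x'-2n\ell)\big],
\end{cases}
\end{equation}
for the line, the periodic case, and the Dirichlet ($-$) or Neumann ($+$) case, respectively. The Green function is $G(z,y)=\Gamma_y(z)$, and we write $G_y=G(\cdot,y)$.

Let $f$ be a continuous function on $[0,\infty)\times D$ with values in $\R^m$, representing the solution of the free wave equation with the given initial data. Let $b$ and $\sigma$ be Borel functions, bounded on bounded sets. A \emph{weak solution} of \eqref{swe} consists of a filtered probability space, a white noise $W$ with respect to its filtration $(\F_t)$, and a continuous adapted field $u$ such that, for every $z$, almost surely,
\begin{equation}\label{mild}
u(z)=f(z)+\int G(z,y)\,b(y,u(y))\,\rd y+\int G(z,y)\,\sigma(y,u(y))\,W(\rd y).
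\end{equation}
For continuous coefficients of linear growth, weak solutions are obtained by the usual compactness argument. Our proofs do not rely on this fact.

We call $\omega:[0,\infty)\to[0,\infty)$ an \emph{admissible modulus} if it is concave and nondecreasing, $\omega(0)=0$, and \eqref{dini} holds. Then
\begin{equation}\label{omegaProp}
\sum_{j\ge1}j^3\omega(2^{-j})<\infty,\qquad \omega(r)\le\omega(r_0)\Big(1+\frac r{r_0}\Big)\quad\forall r\geq 0,\ r_0>0 .
\end{equation}
We consider the following conditions on a Borel field of symmetric matrices $a(y,v)$, with $K\ge1$ and $\omega$ admissible:
\begin{enumerate}[({H}1)]
\item $K^{-1}I\le a(y,v)\le KI$;
\item $|a(y,v)-a(y,v')|\le\omega(|v-v'|)$.
\end{enumerate}

Except in Theorem \ref{thmMain}, we take $D=[0,\ell]$, fix $T>0$, and assume (H1)--(H2) for all $v,v'\in\R^m$ and all $y$ in
\[
Q=[0,T]\times D.
\]
We write $Q_t=(t,T]\times D$ and denote the norm of $L^p(Q)$ by $\|\cdot\|_p$. We also fix a bounded Borel function $\vartheta:Q\to\R^m$. The letter $c$ denotes a constant which depends only on $m,\ell,T,K,\omega$ and a bound for $\sup|\vartheta|$, and which may vary between occurrences.

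On $Q$, only a bounded number of terms in \eqref{images} are nonzero. Hence $|G|\le c$ and
\begin{equation}\label{Greg}
\int_Q|G(z,y)-G(z,y')|\,\rd z\le c|y-y'|,\qquad \int_Q|G(z,y)-G(z',y)|\,\rd y\le c|z-z'|.
\end{equation}
Also, $G(z,y)=0$ for $t\le s$. For $k\in L^2(Q)$ and a predictable matrix field $H$, we denote
\[
Gk=\int_QG(\cdot,y)k(y)\,\rd y,\quad G[H]=\int_QG(\cdot,y)H(y)\,W(\rd y),\quad \vartheta[H]=\int_Q\vartheta(y)\cdot H(y)\,W(\rd y).
\]
If $|H|\le L$, then Burkholder's inequality and \eqref{Greg} give
\begin{equation}\label{kolm}
\E|G[H](z)-G[H](z')|^p\le c_pL^p|z-z'|^{p/2},\qquad\forall p\ge2 .
\end{equation}
Thus $G[H]$ has a continuous version, and the laws of all such fields with a common bound $L$ are tight in $C(Q;\R^m)$.

We say that $a$ is \emph{smooth} if, in addition to (H1)--(H2), it has bounded derivatives of all orders in $v$. Then so does $\Sigma=a^{1/2}$. We denote by $c_a$ a constant which may also depend on these derivatives. For smooth $a$, $t\in[0,T]$ and $g\in L^6(Q;\R^m)$, Picard iteration gives a unique solution $Y^{t,g}$ of
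\begin{equation}\label{defY}
Y^{t,g}=G[H^{t,g}],\qquad H^{t,g}(y)=\one_{Q_t}(y)\,\Sigma\big(y,g(y)+Y^{t,g}(y)\big).
\end{equation}
The joint law of $Y^{t,g}$ and $W$ does not depend on the probability space. We define
\[
\Phi_t(g)=\E\exp\big(i\vartheta[H^{t,g}]\big).
\]
In particular, $|\Phi_t|\le1$ and $\Phi_T=1$. The following standard properties are proved in the Appendix.

\begin{prop}\label{propSmooth}
Let $a$ be smooth.
\begin{enumerate}[(i)]
\item For all $t$ and $g$, there are a linear form $\Phi_t'(g)$ and a symmetric bilinear form $\Phi_t''(g)$ on $L^6(Q;\R^m)$, with norms at most $c_a$, such that
\[
\big|\Phi_t(g+q)-\Phi_t(g)-\Phi_t'(g)q-\tfrac12\Phi_t''(g)(q,q)\big|\le c_a\|q\|_6^3,\qquad\forall q.
\]
\item Let $s<s'$, let $g$ be an $\F_s$-measurable random element of $L^6(Q;\R^m)$, and let $B=\one_{Q_s\setminus Q_{s'}}H^{s,g}$. Then
\[
\Phi_s(g)=\E\big[e^{i\vartheta[B]}\,\Phi_{s'}(g+G[B])\,\big|\,\F_s\big].
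\]
\end{enumerate}
\end{prop}

\section{The nudging scheme}\label{secNudging}

For $0<\kappa\le1/4$, let $\chi_n$ be the characteristic function of the set
\[
\{(t,x):\ |x|<t,\ n\kappa\le t^2-x^2<(n+1)\kappa\},
\]
and put
\[
k^\kappa=\beta(\chi_0-\chi_1),\qquad\beta=\frac1{\kappa\log2}.
\]
For $y\in Q$, let $k^\kappa_y$ be given by \eqref{images} and restricted to $Q$. The function $\lambda(G_y-Gk_y^\kappa)$ is the response to an impulse $\lambda$ at $y$, followed by the feedback $-\lambda k^\kappa_y$. We first show that this response is confined to a small set.

\begin{prop}\label{propSync}
For every $y=(s,x')\in Q$, the function $k^\kappa_y$ vanishes outside $Q_s$, and
\begin{gather}
\|k_y^\kappa\|_2^2\le c\,\kappa^{-1}|\log\kappa|,\label{cost}\\
|G_y-Gk^\kappa_y|\le c,\qquad \big|\{z\in Q:G_y(z)\ne Gk^\kappa_y(z)\}\big|\le c\,\kappa|\log\kappa|.\label{layer}
\end{gather}
\end{prop}

\begin{proof}
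We begin in the whole plane. In the cone $|x|<t$, set $\xi=t+x$, $\eta=t-x$ and $p=\xi\eta$, and regard $k^\kappa$ as a function of $p$. Since $\rd t\,\rd x=\frac12\rd\xi\,\rd\eta$,
\[
\Gamma*k^\kappa(t,x)=\frac14\int_0^\xi\!\!\int_0^\eta k^\kappa(\xi'\eta')\,\rd\eta'\,\rd\xi'=\frac14\int_0^pk^\kappa(r)\log\frac pr\,\rd r .
\]
For $p\ge2\kappa$, this equals
\[
\frac\beta4\int_0^\kappa\log\frac{r+\kappa}{r}\,\rd r=\frac{\beta\kappa\log2}{2}=\frac12 .
\]
For $p<2\kappa$, its absolute value is at most $\beta p/4<1$. Outside the cone it is zero. Thus, for $t\le T$, the function $\Gamma-\Gamma*k^\kappa$ is bounded by $2$ and vanishes outside
\[
\Lambda=\{(t,x):\ |x|<t\le T,\ t^2-x^2<2\kappa\},
\]
and $k^\kappa$ also vanishes outside $\Lambda$. On $\Lambda$ we have $t-|x|\le\min\{t,2\kappa/t\}$, so that
\[
|\Lambda|\le2\int_0^T\min\{t,2\kappa/t\}\,\rd t\le c\,\kappa|\log\kappa|.
\]

Now, formula \eqref{images} defines $k^\kappa_y$ for all $x\in\R$ as a periodic function, which is odd in the Dirichlet case and even in the Neumann case. Unfolding the sum which defines $G$, we obtain
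\[
Gk_y^\kappa=\Gamma*k^\kappa_y=(\Gamma*k^\kappa)_y,\qquad\text{so that}\qquad G_y-Gk^\kappa_y=(\Gamma-\Gamma*k^\kappa)_y\quad\text{on }Q .
\]
Since a bounded number of translates of $\Lambda$ are involved, \eqref{layer} follows. So does \eqref{cost}, because $\|k^\kappa_y\|_2^2\le c\beta^2|\Lambda|$.
\end{proof}

Next, we show that the statistics depend analytically on the amplitude of a square integrable force, with bounds which do not involve the regularity of $a$.

\begin{prop}\label{propGirsanov}
Let $a$ be smooth, let $k\in L^2(Q)$ vanish outside $Q_t$, and let $e\in\R^m$ be a unit vector. Then $\psi(\lambda)=\Phi_t(g+\lambda(Gk)e)$, $\lambda\in\R$, extends to an entire function with
\[
|\psi(\lambda)|\le c\exp\big(K\|k\|_2^2(\im\lambda)^2\big),\qquad\forall\lambda\in\mathbb C .
\]
\end{prop}

\begin{proof}
Denote $Y=Y^{t,g}$ and $H=H^{t,g}$, and define
\[
N=\int_{Q_t}k\,(H^{-1}e)\cdot W(\rd y),\qquad V=\int_{Q_t}k^2|H^{-1}e|^2\,\rd y,\qquad \rho_\lambda=e^{\lambda N-\lambda^2V/2}.
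\]
By (H1), $V\le K\|k\|_2^2$. Thus, for real $\lambda$, Girsanov's theorem shows that $W^\lambda=W-\lambda kH^{-1}e\,\rd y$ is a white noise under $\rho_\lambda\PP$. Since $HW=HW^\lambda+\lambda ke\,\rd y$, the field $Y-\lambda(Gk)e$ solves \eqref{defY} with the noise $W^\lambda$ and with $g+\lambda(Gk)e$ in place of $g$. Its noise coefficient is the same field $H$. Therefore,
\[
\psi(\lambda)=\exp\Big(-i\lambda\int_Qk\,\vartheta\cdot e\,\rd y\Big)\,\E\big[\rho_\lambda e^{i\vartheta[H]}\big].
\]
As $V$ is bounded, $N$ has all exponential moments, and the right-hand side is entire. For complex $\lambda$ we have $|\rho_\lambda|=\rho_{\operatorname{Re}\lambda}\,e^{(\im\lambda)^2V/2}$. Hence,
\[
|\psi(\lambda)|\le\exp\Big(|\im\lambda|\,\|k\|_2\|\vartheta\|_2+\frac K2\|k\|_2^2(\im\lambda)^2\Big),
\]
and Young's inequality concludes the proof.
\end{proof}

\section{Analysis of the law of the solutions}\label{secUniq}

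In subsection \ref{subSmooth} we assume that $a$ is smooth, and obtain estimates which depend on $a$ only through $K$ and $\omega$. In subsection \ref{subGeneral} we deduce the main results.

\subsection{The case of smooth coefficients}\label{subSmooth}

The central quantity measures the response of the statistics to an impulse. It is given by
\begin{equation}\label{defM}
M=1+\sup\Big\{|\Phi_t'(g)(G_ye)|+|\Phi''_t(g)(G_ye,G_ye)|\Big\},
\end{equation}
where the supremum is taken over all $y=(t,x)\in Q$, all $g\in L^6(Q;\R^m)$ and all unit vectors $e\in\R^m$. By Proposition \ref{propSmooth}, $M\le c_a<\infty$. We first show that $M$ controls the effect of an error in the covariance.

\begin{prop}\label{propLindeberg}
Let $H$ be a bounded predictable matrix field vanishing outside $Q_t$, let $g\in L^6(Q;\R^m)$, and denote $v=g+G[H]$. Then
\begin{equation}\label{lind}
\big|\E e^{i\vartheta[H]}-\Phi_t(g)\big|\le cM\,\E\int_{Q_t}\big|HH^T(y)-a(y,v(y))\big|\,\rd y .
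\end{equation}
In particular, for all $g,g'\in L^6(Q;\R^m)$,
\begin{equation}\label{shift}
|\Phi_t(g')-\Phi_t(g)|\le cM\int_{Q_t}\omega(|g'-g|)\,\rd y .
\end{equation}
\end{prop}

\begin{proof}
In this proof, $C$ denotes a constant which may depend on $c_a$ and $\sup|H|$, but not on the step $\delta$ introduced below. For $s\in[t,T]$, put
\[
H_s=\one_{Q\setminus Q_s}H,\qquad v_s=g+G[H_s],\qquad Z_s=e^{i\vartheta[H_s]}\Phi_s(v_s).
\]
Then $Z_t=\Phi_t(g)$ and $Z_T=e^{i\vartheta[H]}$. Divide $[t,T]$ into intervals of equal length $\delta\le1$, and let $(s,s']$ be one of them. Split the strip $S=(s,s']\times D$ into cells $S_j=(s,s']\times D_j$, where the $D_j$ are intervals of length at most $\delta$. Choose points $y_j\in\{s'\}\times D_j$.

Let $B$ be a predictable field which vanishes outside $S$ and satisfies $|B|\le C$. Denote
\[
X=\vartheta[B],\qquad q=G[B],\qquad q_0=\sum_jG_{y_j}\int_{S_j}B\,W(\rd y).
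\]
By Burkholder's inequality, $\E|X|^6+\E\|q\|_6^6\le C\delta^3$. Using also H\"older's inequality and \eqref{Greg}, we have
\begin{align*}
\E\|q-q_0\|_6^6&\le C\int_Q\Big(\sum_j\int_{S_j}|G(z,y)-G(z,y_j)|^2\,\rd y\Big)^3\rd z\\
&\le C\delta^2\sum_j\int_{S_j}\int_Q|G(z,y)-G(z,y_j)|^6\,\rd z\,\rd y\le C\delta^4 .
\end{align*}

We now expand $e^{iX}\Phi_{s'}(v_s+q)$ to second order in $(X,q)$ by Proposition \ref{propSmooth}(i). The remainder has $L^1(\PP)$ norm at most $C\delta^{3/2}$. The linear terms have zero conditional expectation given $\F_s$. In the quadratic terms we replace $q$ by $q_0$, with an error of $L^1(\PP)$ norm at most $C\delta^{1/2}\delta^{2/3}$. The It\^o isometry then yields
\begin{equation}\label{onestep}
\E\big[e^{iX}\Phi_{s'}(v_s+q)\,\big|\,\F_s\big]=\Phi_{s'}(v_s)+\E\Big[\int_S\operatorname{tr}\big(\mathcal MBB^T\big)\rd y\,\Big|\,\F_s\Big]+r,
\end{equation}
with $\E|r|\le C\delta^{7/6}$. Here, for $y\in S_j$, $\mathcal M(y)$ is the complex symmetric matrix of the quadratic form
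\[
\xi\mapsto-\tfrac12(\vartheta(y)\cdot\xi)^2\,\Phi_{s'}(v_s)+i(\vartheta(y)\cdot\xi)\,\Phi'_{s'}(v_s)(G_{y_j}\xi)+\tfrac12\Phi''_{s'}(v_s)(G_{y_j}\xi,G_{y_j}\xi).
\]
No term involves two different cells, because stochastic integrals over disjoint cells are conditionally uncorrelated. The matrix $\mathcal M(y)$ is $\F_s$-measurable and does not depend on $B$. By \eqref{defM} and polarization, $|\mathcal M|\le cM$.

We use \eqref{onestep} twice. For $B=\one_SH$, its left-hand side is $e^{-i\vartheta[H_s]}\E[Z_{s'}|\F_s]$. For $B=\one_SH^{s,v_s}$, it is $e^{-i\vartheta[H_s]}Z_s$, by Proposition \ref{propSmooth}(ii). Subtracting, we get
\[
|\E Z_{s'}-\E Z_s|\le cM\,\E\int_S\big|HH^T-a(y,v_s+Y^{s,v_s})\big|\,\rd y+C\delta^{7/6}.
\]
On $S$, the field $v-v_s-Y^{s,v_s}$ equals $G[\one_S(H-H^{s,v_s})]$, whose $L^2(\PP)$ norm at each point is at most $C\delta^{1/2}$. Since $a$ is Lipschitz, we may replace $v_s+Y^{s,v_s}$ by $v$ in the last integral, with an error $C\delta^{3/2}$. Summing over the intervals and letting $\delta\to0$, we obtain \eqref{lind}.

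Finally, take $H=H^{t,g'}$ in \eqref{lind}. Then $v=g+Y^{t,g'}$ and $HH^T=a(y,g'+Y^{t,g'})$ on $Q_t$, so \eqref{shift} follows from (H2).
\end{proof}

We now combine \eqref{shift} with the nudging scheme in order to bound $M$ in terms of a small multiple of itself. We need the following fact, which is proved in the Appendix.

\begin{lem}\label{lemInterp}
Let $A,\varepsilon>0$, $n\ge1$ and $d\ge Ae^{-n}$. Let $F$ be an entire function with
\[
|F(\lambda)|\le Ae^{(\im\lambda)^2/\varepsilon^2}\quad\forall\lambda\in\mathbb C,\qquad|F(\lambda)|\le d\Big(1+\frac{|\lambda|}\varepsilon\Big)\quad\forall\lambda\in\R .
\]
Then $|F'(0)|\le2e^4d\sqrt n/\varepsilon$ and $|F''(0)|\le4e^4dn/\varepsilon^2$.
\end{lem}

\begin{thm}\label{thmM}
If $a$ is smooth, then $M\le c$. In particular, the bound does not depend on the derivatives of $a$.
\end{thm}

\begin{proof}
Fix $y=(t,x)$, $g$ and $e$ as in \eqref{defM}. For $j\ge1$, let $k_j$ be the function $k_y^\kappa$ with $\kappa=4^{-j}$, and define
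\[
\psi_j(\lambda)=\Phi_t\big(g+\lambda(Gk_j)e\big),\qquad F_j=\psi_{j+1}-\psi_j .
\]
By \eqref{cost}, there is $c_0\in(0,1]$, depending only on $K,\ell$ and $T$, such that
\[
\varepsilon_j=c_0j^{-1/2}2^{-j}\qquad\text{satisfies}\qquad K\max\{\|k_j\|_2^2,\|k_{j+1}\|_2^2\}\le\varepsilon_j^{-2}.
\]
Proposition \ref{propGirsanov} gives a constant $A\le c$ with
\begin{equation}\label{complexBound}
|\psi_j(\lambda)|+|F_j(\lambda)|\le Ae^{(\im\lambda)^2/\varepsilon_j^2},\qquad\forall\lambda\in\mathbb C .
\end{equation}

By \eqref{layer}, the function $Gk_{j+1}-Gk_j$ is bounded by $c$ and vanishes outside a set of measure $cj4^{-j}$. Thus, for real $\lambda$, it follows from \eqref{shift} and \eqref{omegaProp} that
\[
|F_j(\lambda)|\le cMj4^{-j}\omega(c|\lambda|)\le d_j\Big(1+\frac{|\lambda|}{\varepsilon_j}\Big),\qquad d_j=c_1Mj4^{-j}\big(\omega(2^{-j})+2^{-j}\big),
\]
where we choose the constant $c_1\le c$ to be at least $A$. Since $M\ge1$, we have $d_j\ge A8^{-j}\ge Ae^{-3j}$. Lemma \ref{lemInterp}, with $n=3j$, now implies that
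\begin{equation}\label{increment}
|F_j'(0)|+|F_j''(0)|\le c\,d_j\,j\,\varepsilon_j^{-2}\le cMj^3\big(\omega(2^{-j})+2^{-j}\big).
\end{equation}
Also, by \eqref{complexBound} and Cauchy's estimates,
\begin{equation}\label{first}
|\psi_J'(0)|+|\psi_J''(0)|\le cJ4^J,\qquad\forall J\ge1 .
\end{equation}

From \eqref{layer}, $Gk_j\to G_y$ in $L^6(Q)$. Hence, by Proposition \ref{propSmooth}(i),
\[
\psi_j'(0)\to\Phi_t'(g)(G_ye),\qquad\psi_j''(0)\to\Phi_t''(g)(G_ye,G_ye).
\]
We add \eqref{first} and the inequalities \eqref{increment} for $j\ge J$, and then take the supremum over $y$, $g$ and $e$. This gives
\[
M\le1+cJ4^J+cM\sum_{j\ge J}j^3\big(\omega(2^{-j})+2^{-j}\big).
\]
By \eqref{omegaProp}, we can choose $J$ so that the last term is at most $M/2$, and this choice depends only on $m,\ell,T,K,\omega$ and $\sup|\vartheta|$. Since $M$ is finite, we conclude that $M\le c$.
\end{proof}

\subsection{The general coefficient case}\label{subGeneral}

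We now assume only (H1)--(H2). Let $a_n$ be the convolution of $a$, in the variable $v$, with a smooth probability density supported in the ball of radius $1/n$. Then $a_n$ is smooth, it satisfies (H1)--(H2) with the same $K$ and $\omega$, and
\begin{equation}\label{moll}
|a_n-a|\le\omega(1/n)\to0 .
\end{equation}

Given a bounded predictable field $H$, we define the \emph{residual} of $v=f+G[H]$ by
\[
\mathcal R(H)=\E\int_Q\big|HH^T(y)-a(y,v(y))\big|\,\rd y .
\]
Given $z_1,\dots,z_N\in Q$ and $\theta_1,\dots,\theta_N\in\R^m$, we write $\theta(v)=\sum_l\theta_l\cdot v(z_l)$ and $|\theta|=\sum_l|\theta_l|$.

\begin{thm}\label{thmResidual}
Assume (H1)--(H2). Let $H$ and $H'$ be bounded predictable fields, possibly on different probability spaces, and let $v=f+G[H]$ and $v'=f+G[H']$. Then
\[
\big|\E e^{i\theta(v)}-\E'e^{i\theta(v')}\big|\le c\,\big(\mathcal R(H)+\mathcal R(H')\big),
\]
where $c$ depends only on $m,\ell,T,K,\omega$ and $|\theta|$.
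\end{thm}

\begin{proof}
Take $\vartheta(y)=\sum_lG(z_l,y)\theta_l$, so that $\theta(v)=\theta(f)+\vartheta[H]$. Let $\Phi^n$ be the functional associated with $a_n$. By Proposition \ref{propLindeberg}, Theorem \ref{thmM} and \eqref{moll},
\[
\big|\E e^{i\theta(v)}-e^{i\theta(f)}\Phi_0^n(f)\big|\le c\big(\mathcal R(H)+\omega(1/n)\big),
\]
with $c$ independent of $n$. The same holds for $v'$. We combine the two inequalities and let $n\to\infty$.
\end{proof}

If $b=0$ and $a=\sigma\sigma^T$, then a weak solution has zero residual, and uniqueness in law follows at once. Our main result extends this conclusion to local hypotheses, to measurable drifts and to the whole line.

\begin{thm}\label{thmMain}
Let $D=\R$, or let $D=[0,\ell]$ with periodic, Dirichlet or Neumann boundary conditions. Let $f$ be continuous, let $b$ and $\sigma$ be Borel functions, and set $a=\sigma\sigma^T$. Assume that for every $R>0$ there are a constant $K$ and an admissible modulus $\omega$ such that (H1), (H2) and $|b(y,v)|\le K$ hold whenever $|y|,|v|,|v'|\le R$. Then any two weak solutions of \eqref{mild} have the same law on $C([0,\infty)\times D;\R^m)$.

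In particular, uniqueness in law holds if $b=b(u)$ is locally bounded and measurable, and $\sigma=\sigma(u)$ is everywhere invertible and locally H\"older continuous of any order $\alpha>0$.
\end{thm}

\begin{proof}
Fix $T>0$. If $D$ is bounded, let $Q^*=Q$. If $D=\R$, take $L>T$ and let
\[
Q=[0,T]\times[-L,L],\qquad Q^*=\{(t,x)\in Q:|x|\le L-t\}.
\]
In this case we equip $Q$ with the periodic Green function. For $z\in Q^*$, it coincides with the Green function of the line, and $G(z,\cdot)$ vanishes outside $Q^*$. In all cases, it suffices to show that two weak solutions $u$ and $u'$ have the same law on $C(Q^*;\R^m)$.

Let $R>\max_Q|f|$, and let $\mathcal B$ be the open ball of radius $R$ in $C(Q^*;\R^m)$. Let $\pi$ be the nearest point projection of $\R^m$ onto the closed ball of radius $R$. The coefficient $\hat a(y,v)=a(y,\pi v)$ satisfies (H1)--(H2) on $Q\times\R^m$. Let $\tau$ be the first time at which $|u|$ reaches $R$ in $Q^*$, with $\tau=T$ if there is no such time, and put
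\[
\mathcal O=\{(s,x')\in Q^*:s\le\tau\}.
\]
Every construction below is made for both $u$ and $u'$.

\emph{Step 1: removal of the drift.} The field $\gamma=\one_{\mathcal O}\,\sigma^{-1}b(y,u(y))$ is bounded and predictable. By Girsanov's theorem, $\widetilde W=W+\gamma\,\rd y$ is a white noise under the probability $\widetilde\PP$ on $\F_T$ defined by
\begin{equation}\label{density}
\frac{\rd\PP}{\rd\widetilde\PP}=\exp\Big(\int_Q\gamma\cdot\widetilde W(\rd y)-\frac12\int_Q|\gamma|^2\,\rd y\Big).
\end{equation}
From now on, $G[\cdot]$ is taken with respect to $\widetilde W$. With $H^0=\one_{\mathcal O}\,\sigma(y,u(y))$, the local property of stochastic integrals and continuity give $u=f+G[H^0]$ on $\mathcal O$.

\emph{Step 2: comparison in the ball.} Let $\hat a_n$ be the mollifications of $\hat a$. Let $v_n$ be the solution of the following equation with Lipschitz predictable coefficients:
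\[
v_n=f+G[H^n],\qquad H^n=H^0+\one_{Q\setminus\mathcal O}\,\hat a_n^{1/2}(y,v_n(y)).
\]
Then $v_n=u$ on $\mathcal O$. Therefore, the residual of $H^n$ with respect to $\hat a$ is at most $|Q|\,\omega(1/n)$.

The fields $H^n$ are uniformly bounded. By \eqref{kolm}, the laws of $v_n$ under $\widetilde\PP$ and those of $v_n'$ under $\widetilde\PP'$ converge in $C(Q;\R^m)$ along a common subsequence. By Theorem \ref{thmResidual}, the two limits have the same finite-dimensional distributions, and so they coincide.

Now let $F$ be a bounded continuous function on $C(Q^*;\R^m)$ which vanishes outside $\mathcal B$. If $u\in\mathcal B$, then $\mathcal O=Q^*$ and $v_n=u$ on $Q^*$. If $u\notin\mathcal B$, then $|u|$ reaches $R$ at a point of $\mathcal O$, so that $v_n\notin\mathcal B$. In both cases, $F(v_n)=F(u)$. Passing to the limit, we find $\widetilde\E F(u)=\widetilde\E'F(u')$. Hence the law of $u$ under $\widetilde\PP$ and the law of $u'$ under $\widetilde\PP'$ agree on the Borel subsets of $\mathcal B$.

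\emph{Step 3: return to the original measure.} We check that, on the event $\{u\in\mathcal B\}$, the density \eqref{density} is determined by $u$ in a way that is the same for both solutions. Let $\zeta=\one_{\mathcal O}\,a^{-1}b(y,u(y))$, which is a Borel function of $y$ and $u|_{Q^*}$. Then $|\gamma|^2=\zeta\cdot a\zeta$, and the stochastic integral in \eqref{density} equals $\int\zeta\cdot H^0\widetilde W(\rd y)$. If $\varphi$ is smooth and compactly supported in the interior of $Q^*$, then the stochastic Fubini theorem gives
\begin{equation}\label{recover}
\int_Q\varphi\,H^0\,\widetilde W(\rd y)=\int_{Q^*}(u-f)\,(\partial_t^2-\partial_x^2)\varphi\,\rd z\qquad\text{on }\{u\in\mathcal B\}.
\end{equation}

Consider the squares of a grid of mesh $1/n$ which are contained in $Q^*$. For each of them, fix a smooth function $0\le\varphi_j\le1$ supported in its interior and equal to $1$ outside a fraction $1/n$ of its area. Let $\zeta_j$ be the average of $\zeta$, extended by zero, over the square which precedes it in time. The fields $\sum_j\zeta_j\varphi_j$ are predictable and uniformly bounded, and they converge to $\zeta$ in $L^2(Q)$ almost surely. Thus, by \eqref{recover}, on $\{u\in\mathcal B\}$ the density \eqref{density} is a limit in probability of Borel functions of $u|_{Q^*}$. These functions are the same for $u$ and $u'$.

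Together with Step 2, this shows that the pair formed by the solution and the density has the same law in both cases, on the event that the solution lies in $\mathcal B$. Hence $\PP(u\in\mathcal A)=\PP'(u'\in\mathcal A)$ for all Borel sets $\mathcal A\subset\mathcal B$. Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{rmk}
Theorem \ref{thmMain} also applies to the damped equation, as considered in \cite{H2}. If $2\nu\,\partial_tu$ is added to the left-hand side of \eqref{swe}, then $w=e^{\nu t}u$ solves an equation of the form \eqref{swe}. Its drift is $\nu^2w+e^{\nu t}b(t,x,e^{-\nu t}w)$ and its noise coefficient is $e^{\nu t}\sigma(t,x,e^{-\nu t}w)$, and these satisfy the same hypotheses.
\end{rmk}

\section{Statistical analysis of a scheme with discrete observations}\label{secStat}

In a computation, the noise coefficient can only be evaluated from finitely many values of the state, and these may be inexact. We show that such errors have a controlled effect on the statistics.

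Let $D=[0,\ell]$ and $b=0$. Consider times $0=t_0<t_1<\dots<t_N=T$ with $t_{n+1}-t_n\le h$. Consider also a partition of $D$ into intervals $D_j$ of length at most $h$, with nodes $x_j\in D_j$. Let $\eta_{n,j}$ be $\F_{t_n}$-measurable random vectors, which represent the errors of observation. We define $v^h=f+G[H^h]$, where
\begin{equation}\label{scheme}
H^h(y)=\sigma\big(y,v^h(t_n,x_j)+\eta_{n,j}\big),\qquad y\in(t_n,t_{n+1}]\times D_j .
\end{equation}
This determines $v^h$ explicitly, one time step after another.

\begin{thm}\label{thmStat}
Assume that $a=\sigma\sigma^T$ satisfies (H1)--(H2) on $Q\times\R^m$, that $f$ is H\"older continuous of order $1/2$ on $Q$, and that $\E|\eta_{n,j}|\le E_0$ for all $n$ and $j$. Let $u$ be a weak solution of \eqref{mild} with $b=0$. Then
\[
\big|\E e^{i\theta(v^h)}-\E e^{i\theta(u)}\big|\le c\,\omega\big(h^{1/2}+E_0\big),
\]
where $c$ depends only on $m,\ell,T,K,\omega,|\theta|$ and the H\"older constant of $f$. Moreover, $v^h$ converges to $u$ in law in $C(Q;\R^m)$ as $h,E_0\to0$.
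\end{thm}

\begin{proof}
By \eqref{kolm} and the assumption on $f$, for $y\in(t_n,t_{n+1}]\times D_j$ we have
\[
\E\big|v^h(t_n,x_j)+\eta_{n,j}-v^h(y)\big|\le ch^{1/2}+E_0 .
\]
Thus (H2), Jensen's inequality and \eqref{omegaProp} give $\mathcal R(H^h)\le c\,\omega(h^{1/2}+E_0)$. The residual of $u$ is zero, so the estimate follows from Theorem \ref{thmResidual}. It implies convergence of the finite-dimensional distributions, and \eqref{kolm} provides tightness.
\end{proof}

For a coefficient which is H\"older continuous of order $\alpha$, the error is therefore at most $c(h^{\alpha/2}+E_0^\alpha)$, however many observations are made.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition \ref{propSmooth}]
(i) All integrands below are restricted to $Q_t$, and constants may depend on $p\ge2$. Suppose that $\zeta=G[A\zeta+B]$, where $A$ is a predictable field of linear maps with $|A|\le c_a$. By the inequalities of Burkholder, Minkowski and Gronwall,
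\begin{equation}\label{linear}
\sup_z\|\zeta(z)\|_{L^p(\PP)}+\|\vartheta[A\zeta+B]\|_{L^p(\PP)}\le c_a\Big(\int_Q\|B(y)\|_{L^p(\PP)}^2\,\rd y\Big)^{1/2}.
\end{equation}

Let $\Sigma'$ and $\Sigma''$ be the derivatives of $\Sigma$ in $v$, evaluated at $(y,g+Y^{t,g})$. Define $\zeta_1=G[H_1]$ and $\zeta_2=G[H_2]$ by the linear equations
\[
H_1=\Sigma'(q+\zeta_1),\qquad H_2=\Sigma'\zeta_2+\tfrac12\Sigma''(q+\zeta_1,q+\zeta_1).
\]
Then $H_1$ is linear in $q$ and $H_2$ is quadratic in $q$. Denote $\zeta=Y^{t,g+q}-Y^{t,g}$ and $\Delta=H^{t,g+q}-H^{t,g}$, so that $\zeta=G[\Delta]$. Taylor's formula gives $\Delta=A(q+\zeta)$ with $|A|\le c_a$, and also
\begin{align*}
\Delta-H_1&=\Sigma'(\zeta-\zeta_1)+O(|q+\zeta|^2),\\
\Delta-H_1-H_2&=\Sigma'(\zeta-\zeta_1-\zeta_2)+O\big(|q+\zeta|^3+|\zeta-\zeta_1|(|q|+|\zeta|+|\zeta_1|)\big).
\end{align*}
We apply \eqref{linear} to these relations in turn. In every $L^p(\PP)$, we find that
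\begin{itemize}
\item $\vartheta[\Delta]$ and $\vartheta[H_1]$ have norm at most $c_a\|q\|_6$;
\item $\vartheta[\Delta-H_1]$ and $\vartheta[H_2]$ have norm at most $c_a\|q\|_6^2$;
\item $\vartheta[\Delta-H_1-H_2]$ has norm at most $c_a\|q\|_6^3$.
\end{itemize}
Expanding $e^{i\vartheta[\Delta]}$ to second order, we obtain (i) with
\[
\Phi_t'(g)q=i\,\E\big[e^{i\vartheta[H^{t,g}]}\vartheta[H_1]\big],\qquad \Phi_t''(g)(q,q)=\E\big[e^{i\vartheta[H^{t,g}]}\big(2i\vartheta[H_2]-\vartheta[H_1]^2\big)\big].
\]

(ii) The field $Y^{s,g}-G[B]$ solves \eqref{defY} with $(s',g+G[B])$ in place of $(t,g)$. By uniqueness, $H^{s,g}=B+H^{s',g+G[B]}$. Next, for any $r$ and any $\F_r$-measurable $\tilde g$,
\[
\E\big[e^{i\vartheta[H^{r,\tilde g}]}\,\big|\,\F_r\big]=\Phi_r(\tilde g).
\]
For $\tilde g$ with finitely many values, this holds because the noise on $Q_r$ is independent of $\F_r$. The general case follows from the Lipschitz dependence on $\tilde g$ obtained in (i). We use this identity with $r=s'$ and with $r=s$, and conclude by the tower property.
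\end{proof}

\begin{proof}[Proof of Lemma \ref{lemInterp}]
By scaling, we may assume that $\varepsilon=1$. Let $\widetilde F(\lambda)=e^{-\lambda^2}F(\lambda)$. Then $|\widetilde F|\le2d$ on $\R$, and $|\widetilde F|\le Ae^{2n}\le de^{3n}$ in the strip $|\im\lambda|\le\sqrt n$. We apply the three lines theorem in each half of this strip. For $|\im\lambda|\le n^{-1/2}$, and with $\mu=|\im\lambda|/\sqrt n\le1/n$, it gives
\[
|\widetilde F(\lambda)|\le(2d)^{1-\mu}(de^{3n})^{\mu}\le2e^3d .
\]
Hence $|F|\le2e^4d$ in the disc $|\lambda|\le n^{-1/2}$, and the result follows from Cauchy's estimates.
\end{proof}

\end{document}
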